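\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BT}{\mathbb T}
\newcommand{\BX}{\mathbb X}
\newcommand{\BY}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Block}{\operatorname{Block}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Recognising tree duality and first-order promise CSP's]
{The Complexity of Recognising Tree Duality and\\ First-Order Promise
Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

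\begin{abstract}
Larose, Loten and Tardif showed that recognising first-order definable
constraint satisfaction problems is {\bf NP}-complete, and polynomial for
cores. They deduced that recognising tree duality is {\bf NP}-hard and asked
for its exact complexity. We prove that it is {\bf EXPTIME}-complete, even for
core digraphs, and {\bf NEXPTIME}-complete for promise templates. We also
determine how far their theorem extends to promise problems: with a two-element
left-hand structure and bounded arities, first-order solvability is
{\bf NP}-complete, while for a fixed three-element left-hand structure it is
undecidable. Finally, for every first-order definable CSP we produce a defining
sentence in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

For a finite relational structure $\BA$, the constraint satisfaction problem
$\BA$-CSP asks whether an input structure has a homomorphism to $\BA$. Each such
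problem is in {\bf P} or {\bf NP}-complete \cite{Bul,Zhu}. Many tractable ones
are solved by very simple means, and one would like to recognise from $\BA$ when
this happens. Three classes form an increasing chain. The first-order definable
CSP's are those with \emph{finite duality} \cite{Ats}. Next come those with
\emph{tree duality}, or width 1, which are solved by arc consistency \cite{FV}.
Last come those of \emph{bounded width}, which are solved by Datalog.

Larose, Loten and Tardif \cite{LLT} proved that a core has finite duality
exactly when its square dismantles to its diagonal. It follows that the first
class can be recognised in polynomial time for cores; for arbitrary structures
they showed the problem to be {\bf NP}-complete. The same two statements hold
for bounded width \cite{Bar,CL}. The middle class has remained open. It is noted
in \cite{LLT} that tree duality is {\bf NP}-hard to recognise, and asked whether
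the problem is in {\bf NP} or at least in {\bf PSPACE}. Chen and Larose
\cite{CL} placed it in {\bf EXPTIME}. Its complexity for cores, and in
particular whether it is polynomial for core digraphs, is listed as open in
\cite{Bod}.

The theorem of \cite{LLT} has since been developed in several directions; see
\cite{BBDL} for dismantlability and \cite{BPR,DW} for infinite structures. A
further natural setting is that of \emph{promise} problems \cite{BBKO}. Here one
fixes a template $\BA\to\BB$ and must distinguish the inputs that map to $\BA$
from those that do not map to $\BB$. Mottet \cite{Mot} proved that a first-order
sentence can do this if and only if $\BA\to\BC\to\BB$ for some $\BC$ with finite
duality. This does not give a decision procedure, as it does not bound the size
of $\BC$. Larrauri \cite{Lar} proved that solvability of promise problems by the
linear and affine relaxations is undecidable.

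In this paper we complete the following table of recognition problems.
\begin{center}
\begin{tabular}{l|ccc}
 & cores & all structures & promise templates\\ \hline
first-order & {\bf P} \cite{LLT} & {\bf NP}-complete \cite{LLT} & undecidable\\
width 1 & {\bf EXPTIME}-complete & {\bf EXPTIME}-complete & {\bf NEXPTIME}-complete
\end{tabular}
\end{center}
The lower bounds in the second row hold for rigid digraphs
(Theorems~\ref{exp} and~\ref{nexp}). In particular no polynomial-time algorithm
recognises the core digraphs with tree duality, although such algorithms exist
for the classes on either side. In the first row we locate the threshold
exactly: first-order solvability is decidable when $|A|=2$
(Theorem~\ref{two}) and undecidable for a fixed $\BA$ with $|A|=3$
(Theorem~\ref{three}). We also strengthen the algorithm of \cite{LLT} so that it
outputs a defining sentence, still in polynomial time (Theorem~\ref{short}). The
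sentences obtained in \cite{LLT} were bounded in length by a tower of
exponentials, and the true growth was left as a question.

The idea of the main reduction can be seen on a directed cycle of prime length
$p$. To have tree duality, a structure must assign an element to each non-empty
subset of its universe in a way that respects the relations. On the cycle, each
proper subset can be assigned one of its own members, compatibly with rotation.
Only the full set causes trouble, since it must be sent to a loop. We attach one
cell of a Turing machine to each vertex of the cycle and put the only loop in a
separate two-element component. Sets that miss a cell remain harmless. Sets that
meet every cell behave like configurations of the machine. The loop draws the
initial configuration, and with it the entire computation, into the two-element
component, where the computation has to be evaluated.

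Some ingredients are borrowed. Computations were encoded in direct products by
Willard \cite{Wil} and by ten Cate and Dalmau \cite{tCD}. Our passage to
digraphs modifies a construction of Bul\'{\i}n, Deli\'c, Jackson and Niven
\cite{BDJN}. The undecidability proof adapts the use of loop contractibility in
distributed computing by Gafni and Koutsoupias \cite{GK} and by Herlihy and
Rajsbaum \cite{HR}.

\section{Preliminaries}

Our terminology follows \cite{LLT}. Structures are finite and non-empty, and $A$
denotes the universe of $\BA$. A structure is input by listing its vocabulary,
with arities in unary, and the tuples of its relations. We write $\BA\to\BB$ if
there is a homomorphism from $\BA$ to $\BB$. A structure is a \emph{core} if all
its endomorphisms are automorphisms, and \emph{rigid} if its only endomorphism
is the identity. For a set $W$ of tuples, $\pr_jW$ is the set of their $j$-th
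entries.

\subsection{Trees and obstructions}
The tuples in the relations of $\BA$ are its \emph{hyperedges}, and
$\Block(\BA)$ is the set of \emph{blocks} $(R,t)$ with $t\in R(\BA)$. The
\emph{incidence multigraph} has vertex set $A\cup\Block(\BA)$ and, for each block
$(R,t)$ and each $j$, an edge from $(R,t)$ to $t_j$. Connectedness refers to this
multigraph; \emph{distance} and \emph{girth} are half their values in it. If it
is a tree we call $\BA$ a \emph{tree}.

An \emph{obstruction} for $\BA$ is a structure with no homomorphism to $\BA$. It
is \emph{critical} if no proper substructure is an obstruction. A set of
obstructions is \emph{complete} if every obstruction receives a homomorphism
from one of its members. The structure $\BA$ has \emph{finite duality} if some
complete set is finite, and \emph{tree duality} if some complete set consists of
trees. First-order definability of $\BA$-CSP is equivalent to finite duality
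\cite{Ats}, which implies tree duality \cite{NT}.

\begin{lemma}[\cite{FV}; see {\cite[Lemma 2.1]{LLT}}]\label{girth}
If $\BY\not\to\BB$, then there are structures $\BX$ of arbitrarily large girth
with $\BX\to\BY$ and $\BX\not\to\BB$.
\end{lemma}

\subsection{Set functions and templates}
The elements of the structure $\U(\BA)$ are the non-empty subsets of $A$. For a
$q$-ary symbol $R$, the relation $R(\U(\BA))$ consists of the tuples
$(\pr_1W,\dots,\pr_qW)$ with $\emptyset\ne W\subseteq R(\BA)$. Thus $\U(\BA)$ can
be computed in exponential time. A homomorphism $g:\U(\BA)\to\BA$ is a \emph{set
function} of $\BA$; it is \emph{idempotent} if $g(\{a\})=a$ for all $a$. For
example, if $A$ is linearly ordered and every relation is closed under
coordinatewise minimum, then $\min$ is an idempotent set function.

\begin{theorem}[\cite{FV}]
A structure has tree duality if and only if it has a set function.
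\end{theorem}

A \emph{template} is a pair $(\BA,\BB)$ with $\BA\to\BB$. It has \emph{width 1}
if $\U(\BA)\to\BB$, which is the condition for arc consistency to solve its
promise problem \cite{BBKO}. A sentence \emph{solves} the template if it is true
in every $\BX$ with $\BX\to\BA$ and false in every $\BX$ with $\BX\not\to\BB$.
The template is \emph{first-order solvable} if some first-order sentence solves
it.

A \emph{polymorphism} from $\BA$ to $\BB$ is a homomorphism $\BA^n\to\BB$. It is
\emph{cyclic} if it is invariant under cyclic shifts of its arguments, and
\emph{symmetric} if it is invariant under all permutations of them. A
homomorphism $g:\U(\BA)\to\BB$ yields the symmetric polymorphisms
$(x_1,\dots,x_n)\mapsto g(\{x_1,\dots,x_n\})$ of all arities.

\section{Constructions}

\subsection{Twisted sums}
Let $p$ be a prime. Let $\BC_i$ $(i\in\Z_p)$ and $\BD$ be structures over a
vocabulary $\tau$, with disjoint universes and distinguished elements
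$c_i\in C_i$ and $d\in D$. Their \emph{twisted sum} $\BA$ is their disjoint
union, expanded by the binary relation
\[
S=\{(c_i,c_{i+1}):i\in\Z_p\}\cup\{(d,d)\}
\]
and by a unary relation $\{a\}$ for every $a\in A$. Let $\BC$ be the substructure
of $\BA$ induced by $\bigcup_iC_i$. Both $\BA$ and $\BC$ are rigid, and no
hyperedge of $\BA$ meets both $C$ and $D$.

Let $\BP$ be the connected component of $c=(c_i)_{i\in\Z_p}$ in the
$\tau$-structure $\prod_i\BC_i$. A \emph{labelling} is a homomorphism
$h:\BP\to\BD$ with $h(c)=d$.

\begin{lemma}\label{twist}
Suppose that each $\BC_i$ has an idempotent set function $g_i$.
\begin{enumerate}
\item If there is a labelling, then $\U(\BC)\to\BA$.
\item If there is a labelling and $\BD$ has an idempotent set function, then
$\U(\BA)\to\BA$.
\item If there is a cyclic polymorphism of arity $p$ from $\BC$ to $\BA$, then
there is a labelling.
\end{enumerate}
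\end{lemma}

\begin{proof}
(1) Since $p$ is prime, $\Z_p$ acts freely by translation on its non-empty proper
subsets. Choosing an element of one set in each orbit and translating, we obtain
$\iota(I)\in I$ for every such subset $I$, with $\iota(I+1)=\iota(I)+1$.

The \emph{support} of a non-empty $X\subseteq C$ is the set of all $i$ with
$X\cap C_i\neq\emptyset$. For $i$ in the support put
$\gamma_i(X)=g_i(X\cap C_i)$. If the support is $\Z_p$, put
$\gamma(X)=(\gamma_i(X))_{i\in\Z_p}$. Given a labelling $h$, define
\[
g(X)=\begin{cases}
\gamma_{\iota(I)}(X)&\text{if $X$ has support $I\ne\Z_p$,}\\
h(\gamma(X))&\text{if $X$ has support $\Z_p$ and $\gamma(X)\in P$,}\\
\gamma_0(X)&\text{if $X$ has support $\Z_p$ and $\gamma(X)\notin P$.}
\end{cases}
\]
We have $g(\{a\})=a$ for $a\in C$, so the added unary relations are preserved.

Let $R\in\tau$ be $q$-ary, let $\emptyset\neq W\subseteq R(\BC)$, and put
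$X_j=\pr_jW$ and $W_i=W\cap R(\BC_i)$. Then $X_j\cap C_i=\pr_jW_i$. Hence all the
$X_j$ have the same support $I$, and
\[
(\gamma_i(X_1),\dots,\gamma_i(X_q))\in R(\BC_i)\qquad\text{for every }i\in I.
\]
This settles the case $I\neq\Z_p$. If $I=\Z_p$, it shows that
$(\gamma(X_1),\dots,\gamma(X_q))$ lies in $R(\prod_i\BC_i)$. Its entries are
therefore all inside $P$ or all outside $P$, and in both cases
$(g(X_1),\dots,g(X_q))\in R(\BA)$.

Finally, a pair in $S(\U(\BC))$ has the form
$(\{c_i:i\in I\},\{c_i:i\in I+1\})$. If $I\ne\Z_p$, its image is
$(c_{\iota(I)},c_{\iota(I)+1})$. If $I=\Z_p$, its image is $(h(c),h(c))=(d,d)$.

(2) Let $g_D$ be an idempotent set function of $\BD$. By idempotence it also
preserves the restrictions to $D$ of the added relations. Extend $g$ by setting
$g(X)=g_D(X\cap D)$ whenever $X$ meets $D$. Let $W$ be a non-empty subset of a
$q$-ary relation of $\BA$. If $W$ contains no tuple from $D^q$, then it lies in
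$C^q$ and (1) applies. Otherwise $D\cap\pr_jW=\pr_j(W\cap D^q)$ is non-empty for
every $j$, and we use the fact that $g_D$ preserves the relation.

(3) Let $f$ be such a polymorphism and let $c'=(c_{i+1})_{i\in\Z_p}$. Then
$(c,c')\in S(\BC^p)$ and $f(c)=f(c')$. The only loop of $S$ is at $d$, so
$f(c)=d$. Now $\BP$ is a connected substructure of the $\tau$-reduct of $\BC^p$.
Hence $f(P)\subseteq D$, and $f$ restricts to a labelling.
\end{proof}

\subsection{Digraphs}
The construction of \cite{BDJN} first replaces the relations of a structure by
their direct product, which is exponentially large when the vocabulary is not
fixed. We use the same oriented paths, but take the disjoint union of the
relations.

Number from $1$ to $k$ the pairs $(R,j)$ where $R$ is a symbol of the vocabulary
and $j$ is one of its positions. For $I\subseteq\{1,\dots,k\}$, the oriented path
$\BQ_I$ has vertices $v_0,\dots,v_{k+2}$, together with $y_l,z_l$ for each
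$l\in\{1,\dots,k\}\setminus I$. Its arcs are $v_0\to v_1$, $v_{k+1}\to v_{k+2}$
and, for $1\le l\le k$,
\[
v_l\to v_{l+1}\quad\text{if }l\in I,\qquad\qquad
v_l\to y_l\leftarrow z_l\to v_{l+1}\quad\text{if }l\notin I.
\]
We give $v_l$ and $z_l$ \emph{level} $l$, and $y_l$ level $l+1$, so each arc
raises the level by one. The $y_l$ are sinks, the $z_l$ are sources, and
$v_1,\dots,v_{k+1}$ are neither. If $I\subseteq J$, there is a homomorphism
$\BQ_I\to\BQ_J$ fixing every $v_l$: send $z_l$ to $v_l$ and $y_l$ to $v_{l+1}$
for $l\in J\setminus I$.

Let $\BA$ have at least one hyperedge. For $a\in A$ and
$\beta=(R,t)\in\Block(\BA)$ put
\[
I(a,\beta)=\{(R,j):t_j=a\}.
\]
The digraph $\G(\BA)$ is obtained from the set $A\cup\Block(\BA)$ by joining
every $a$ to every $\beta$ with a new copy of $\BQ_{I(a,\beta)}$, in which
$v_0=a$ and $v_{k+2}=\beta$. We call these copies \emph{connecting paths}.
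Clearly $\G(\BA)$ is computable in polynomial time.

\begin{lemma}\label{paths}
A homomorphism $\BQ_I\to\G(\BB)$ sends $v_0$ to some $b\in B$ and $v_{k+2}$ to
some block $\beta$. Its image lies in the connecting path from $b$ to $\beta$,
and $I\subseteq I(b,\beta)$.
\end{lemma}

\begin{proof}
Both digraphs have levels $0,\dots,k+2$, so levels are preserved. The interior
of $\BQ_I$ is connected, so it maps into the interior of one connecting path, and
the ends map to the ends of that path. For $1\le l\le k+1$, the image of $v_l$ is
neither a source nor a sink, so it is the copy of $v_l$. If $l\in I$, the arc
$v_l\to v_{l+1}$ now forces $l\in I(b,\beta)$.
\end{proof}

\begin{lemma}\label{digraph}
Let $\BA$ and $\BB$ have the same vocabulary and at least one hyperedge each.
\begin{enumerate}
\item If $\U(\BA)\to\BB$, then $\U(\G(\BA))\to\G(\BB)$.
\item Every polymorphism from $\G(\BA)$ to $\G(\BB)$ restricts to a polymorphism
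from $\BA$ to $\BB$.
\item If $\BA$ is rigid, so is $\G(\BA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g:\U(\BA)\to\BB$ be a homomorphism. We extend $g$ to non-empty sets $Z$
of blocks. If $Z=\{R\}\times V$ for a $q$-ary symbol $R$, put
$g(Z)=(R,(g(\pr_1V),\dots,g(\pr_qV)))$, which is a block of $\BB$. Otherwise let
$g(Z)$ be any block of $\BB$.

For a non-empty $W\subseteq A\times\Block(\BA)$, put
$I_W=\bigcap_{(a,\beta)\in W}I(a,\beta)$. If $(R,j)\in I_W$, then $\pr_2W$ has
the form $\{R\}\times V$ and $\pr_1W=\pr_jV$. Therefore
$I_W\subseteq I(g(\pr_1W),g(\pr_2W))$, and we may fix a homomorphism
\[
e_W:\BQ_{I_W}\to\G(\BB)\quad\text{with}\quad
e_W(v_0)=g(\pr_1W),\quad e_W(v_{k+2})=g(\pr_2W).
\]

A pair $(X,Y)$ is an arc of $\U(\G(\BA))$ when every vertex of $X$ has an
outneighbour in $Y$ and every vertex of $Y$ has an inneighbour in $X$. Replacing
each set by its subset of vertices of least level preserves this condition. So
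it is enough to define our homomorphism on sets $X$ whose vertices all have the
same level $l$.

If $l=0$ or $l=k+2$, send $X$ to $g(X)$. Otherwise let $W(X)$ be the set of pairs
$(a,\beta)$ whose connecting path meets $X$, and send $X$ to $e_{W(X)}(u(X))$,
where
\[
u(X)=\begin{cases}
z_l&\text{if $X$ contains a copy of $z_l$,}\\
y_{l-1}&\text{if $X$ contains a copy of $y_{l-1}$ but none of $z_l$,}\\
v_l&\text{otherwise.}
\end{cases}
\]
By the definition of $I_{W(X)}$, this is a vertex of $\BQ_{I_{W(X)}}$.

Let $(X,Y)$ be an arc, with $X$ of level $l$. Then $X$ contains no sink and $Y$
contains no source. If $l=0$, then $u(Y)=v_1$ and $X=\pr_1W(Y)$, so $(X,Y)$ is
sent to the image of $v_0\to v_1$ under $e_{W(Y)}$. The case $l=k+1$ is
symmetric. In the remaining cases $W(X)=W(Y)=W$, say, with $u(X)\in\{v_l,z_l\}$
and $u(Y)\in\{y_l,v_{l+1}\}$. The pair $(u(X),u(Y))$ is an arc of $\BQ_{I_W}$
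unless it equals $(v_l,v_{l+1})$ and $l\notin I_W$. But if $u(X)=v_l$ and
$l\notin I_W$, then $X$ contains a copy of $v_l$ whose only outneighbour is a
copy of $y_l$, and so $u(Y)=y_l$.

(2) Let $f:\G(\BA)^n\to\G(\BB)$ be a homomorphism. Take
$\bar a\in A^n$ and $\bar\beta\in\Block(\BA)^n$, and put
$I=\bigcap_iI(a_i,\beta_i)$. There is a homomorphism $\BQ_I\to\G(\BA)^n$ sending
the two ends to $\bar a$ and $\bar\beta$. By Lemma~\ref{paths}, $f(\bar a)\in B$,
$f(\bar\beta)$ is a block, and $I\subseteq I(f(\bar a),f(\bar\beta))$. Now let
$\beta_i=(R,t^i)$ for $i=1,\dots,n$, and take $\bar a=(t^1_j,\dots,t^n_j)$. Then
$(R,j)\in I$, so $f(\bar\beta)=(R,t)$ for a tuple $t\in R(\BB)$ with
$t_j=f(t^1_j,\dots,t^n_j)$. As $j$ was arbitrary, $f$ preserves $R$.

(3) By (2), an endomorphism of $\G(\BA)$ fixes $A$ pointwise, and the proof of
(2) shows that it then fixes every block. By Lemma~\ref{paths} it maps each
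connecting path into itself. Since it fixes both ends, it maps the path onto
itself, and so it is the identity there.
\end{proof}

\section{The complexity of recognising tree duality}

\begin{theorem}\label{exp}
Deciding whether a structure has tree duality is {\bf EXPTIME}-complete, even for
rigid digraphs. More precisely, for every language $L$ in {\bf EXPTIME} one can
compute from a word $w$, in polynomial time, a rigid digraph $H$ and a prime $p$
such that
\begin{enumerate}
\item if $w\in L$, then $H$ has tree duality;
\item if $w\notin L$, then $H$ has no cyclic polymorphism of arity $p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nexp}
Deciding whether a template has width 1 is {\bf NEXPTIME}-complete, even for
pairs of rigid digraphs.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{exp}]
Membership in {\bf EXPTIME} is proved in \cite{CL}. A set function gives cyclic
polymorphisms of all arities, so it remains to prove the second assertion.

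By \cite{CKS}, the complement of $L$ is accepted by a one-tape alternating Turing
machine $M$ in polynomial space. We may assume that every state is accepting,
rejecting, existential or universal, and that in the last two cases $M$ has
exactly two moves, possibly equal, on each symbol. Given $w$, choose a prime $p$
of polynomial magnitude such that $w$ and all computations on $w$ fit in the
cells $1,\dots,p-1$. We regard these cells as the whole tape; a move that would
leave it keeps the head in place.

Let $C_0$ be the set of pairs $(q,j)$ consisting of a state and a cell. For
$1\le i<p$ let $C_i$ be a copy of the tape alphabet. Then $\prod_iC_i$ is the set
of configurations, and we let $c$ be the initial configuration on $w$. Put
$D=\{0,1\}$ and $d=0$. The vocabulary $\tau$ has a symbol $R=R_{q,j,a}$ for each
non-rejecting state $q$, cell $j$ and tape symbol $a$, interpreted as follows.
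\begin{itemize}
\item If $q$ is accepting, $R$ is unary. We put $R(\BC_0)=\{(q,j)\}$,
$R(\BC_j)=\{a\}$, $R(\BC_i)=C_i$ for $i\neq0,j$, and $R(\BD)=\{1\}$.
\item Otherwise $R$ is ternary. Suppose that the two moves write $a'$ and $a''$
and lead to $(q',j')$ and $(q'',j'')$ respectively. We put
\begin{gather*}
R(\BC_0)=\{((q,j),(q',j'),(q'',j''))\},\qquad R(\BC_j)=\{(a,a',a'')\},\\
R(\BC_i)=\{(b,b,b):b\in C_i\}\quad\text{for }i\ne0,j.
\end{gather*}
The relation $R(\BD)$ consists of the triples $(x,y,z)$ with $x\ge\max(y,z)$ if
$q$ is existential, and of those with $x\ge\min(y,z)$ if $q$ is universal.
\end{itemize}
Each relation of each $\BC_i$ is a single tuple or a diagonal, so it is closed
under minimum for any linear order. The relations of $\BD$ are closed under
minimum too. Hence all these structures have idempotent set functions.

In $\prod_i\BC_i$, the unary relations mark the configurations whose state is
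accepting, and the ternary hyperedges list a configuration followed by its two
successors. Thus $h:P\to\{0,1\}$ is a homomorphism to $\BD$ exactly when
$h^{-1}(1)$ contains
\begin{itemize}
\item every configuration of $P$ whose state is accepting,
\item every existential configuration of $P$ with a successor in $h^{-1}(1)$, and
\item every universal configuration of $P$ with both successors in $h^{-1}(1)$.
\end{itemize}
Since $P$ is closed under successors, the least such set consists of the
configurations in $P$ from which $M$ accepts. So a labelling exists if and only
if $M$ does not accept $w$, that is, if and only if $w\in L$.

Let $\BA$ be the twisted sum and put $H=\G(\BA)$. This digraph is computable in
polynomial time, and it is rigid by Lemma~\ref{digraph}(3). If $w\in L$, then
$\U(H)\to H$ by Lemmas~\ref{twist}(2) and~\ref{digraph}(1). Conversely, suppose
that $H$ has a cyclic polymorphism of arity $p$. By Lemma~\ref{digraph}(2) it
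restricts to one of $\BA$, and hence to one from $\BC$ to $\BA$. By
Lemma~\ref{twist}(3) there is a labelling, so $w\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nexp}]
For the upper bound, construct $\U(\BA)$ and guess a homomorphism to $\BB$. For
hardness we use the standard {\bf NEXPTIME}-complete tiling problem (see
\cite[Chapter 20]{Pap}). The input is a finite set $D$, relations
$H,V\subseteq D^2$, an element $d\in D$ and an integer $n\geq 1$ in unary. The
question is whether there is a map $h:\{0,\dots,2^n-1\}^2\to D$ with $h(0,0)=d$
that sends all pairs $((x,y),(x+1,y))$ to $H$ and all pairs $((x,y),(x,y+1))$ to
$V$.

Choose a prime $p$ with $2n<p\le 4n$. Let each $C_i$ be a copy of $\{0,1\}$, with
$c_i=0$. We use binary symbols $H_j$ and $V_j$ for $0\le j<n$.
\begin{itemize}
\item $H_j(\BC_i)$ is $\{(1,0)\}$ if $i<j$, is $\{(0,1)\}$ if $i=j$, and is
equality otherwise.
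\item $V_j(\BC_i)$ is $\{(1,0)\}$ if $n\le i<n+j$, is $\{(0,1)\}$ if $i=n+j$, and
is equality otherwise.
\item $H_j(\BD)=H$ and $V_j(\BD)=V$.
\end{itemize}
Again $\min$ is an idempotent set function of each $\BC_i$. Read the first $2n$
coordinates of the product as two binary numbers $x$ and $y$. The relations
$H_j$ increment $x$, the relations $V_j$ increment $y$, and the other coordinates
never change. So $P$ is the grid, and the labellings are the tilings.

Form $\BC$ and $\BA$ as in the twisted sum. The rigid digraph $\G(\BC)$ is a
subdigraph of the rigid digraph $\G(\BA)$, so the two form a template. If a
tiling exists, this template has width 1 by Lemmas~\ref{twist}(1)
and~\ref{digraph}(1). If it has width 1, then it has a cyclic polymorphism of
arity $p$, and a tiling exists by Lemmas~\ref{digraph}(2) and~\ref{twist}(3).
\end{proof}

The basic linear programming relaxation decides $\BA$-CSP if and only if $\BA$
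has symmetric polymorphisms of all arities \cite{KOTYZ}. This property holds in
case (1) of Theorem~\ref{exp} and fails in case (2).

\begin{corollary}
It is {\bf EXPTIME}-hard to decide whether the basic linear programming
relaxation solves the CSP of a given rigid digraph.
\end{corollary}

\section{Producing first-order sentences}

\subsection{Rounds of the consistency check}
Fix $\BA$. For an input $\BX$ we define lists $L_t(x)\subseteq A$, starting from
$L_0(x)=A$. The list $L_{t+1}(x)$ consists of all $a\in A$ such that
\[
a\in\pr_j\Big(R(\BA)\cap\prod_iL_t(x_i)\Big)
\quad\text{whenever }(x_1,\dots,x_q)\in R(\BX)\text{ and }x_j=x.
\]
By induction, the lists decrease with $t$, and they contain $h(x)$ for every
homomorphism $h:\BX\to\BA$. For $r\ge1$, we say that $\BX$ \emph{survives $r$
rounds} if every $L_r(x)$ is non-empty.

Let $\U_r(\BA)$ be the structure whose elements are the chains $Y$ of the form
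\[
A=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_r\neq\emptyset,
\]
and in which $(Y^1,\dots,Y^q)$ belongs to $R$ when
\begin{equation}\label{step}
Y^j_{t+1}\subseteq\pr_j\Big(R(\BA)\cap\prod_iY^i_t\Big)
\quad\text{for all $j$ and all $t<r$.}
\end{equation}
Dropping the last set of each chain is a homomorphism
$\U_{r+1}(\BA)\to\U_r(\BA)$.

\begin{lemma}\label{rounds}
\leavevmode
\begin{enumerate}
\item $\BX$ survives $r$ rounds if and only if $\BX\to\U_r(\BA)$.
\item Let $\BT$ be a tree with an element $u$ at distance less than $r$ from all
its elements. If $\BT\to\U_r(\BA)$, then $\BT\to\BA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\BX$ survives, map each element to its chain of lists. Conversely, if a
homomorphism sends $x$ to $Y^x$, then $Y^x_t\subseteq L_t(x)$ by induction on
$t$.

(2) By (1), $\BT$ survives $r$ rounds. Root it at $u$ and choose
$h(u)\in L_r(u)$. Suppose that $x$ is at distance $s$ from $u$ and that
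$h(x)\in L_{r-s}(x)$ has been chosen. As $s<r$, each hyperedge directly below $x$
can be satisfied by giving its other entries values from their lists
$L_{r-s-1}$. These entries are distinct and have no values yet. Continuing
downwards, we obtain a homomorphism.
\end{proof}

The next proof uses the classical device for writing a recursive definition with
only one occurrence of the previous stage (see \cite{FR}).

\begin{lemma}\label{sentence}
From $\BA$ and $r$, given in unary, one can compute in polynomial time a
first-order sentence $\Phi_{\BA,r}$ that solves the template $(\BA,\U_r(\BA))$.
\end{lemma}

\begin{proof}
A one-element structure $\{x\}$ maps to $\BA$ if and only if it satisfies
\[
\bigvee_{a\in A}\ \bigwedge_{R:\,(a,\dots,a)\notin R(\BA)}\neg R(x,\dots,x).
\]
We use this test on such inputs. On larger inputs, we quantify two distinct
elements and code the members of $A$, and the pairs $(R,j)$, by tuples of these
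two elements. We construct formulas $\psi_t(x,\bar u)$ which express
$a\in L_t(x)$ when $\bar u$ codes $a$. Let $m$ be the maximum arity, let $\psi_0$
be true, and let $\psi_{t+1}(x,\bar u)$ be
\[
\forall y_1\dots y_m\,\forall\bar w\,\Big(\theta_1\rightarrow
\exists\bar u_1\dots\bar u_m\big(\theta_2\wedge
\forall x'\,\forall\bar u'\,(\theta_3\rightarrow\psi_t(x',\bar u'))\big)\Big).
\]
Each of $\theta_1,\theta_2,\theta_3$ says that $\bar w$ codes a pair $(R,j)$, with
$R$ of some arity $q$, and that the corresponding condition below holds:
\begin{itemize}
\item[$\theta_1$:] $R(y_1,\dots,y_q)$ holds and $y_j=x$;
\item[$\theta_2$:] $\bar u_1,\dots,\bar u_q$ code a tuple of $R(\BA)$, and
$\bar u_j=\bar u$;
\item[$\theta_3$:] $(x',\bar u')=(y_i,\bar u_i)$ for some $i\le q$.
\end{itemize}
These are quantifier-free formulas of polynomial length. Since $\psi_t$ occurs
only once in $\psi_{t+1}$, the formula $\psi_r$ has polynomial length. Our
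sentence says that for every $x$ there is a code $\bar u$ of a member of $A$ such
that $\psi_r(x,\bar u)$ holds. Lemma~\ref{rounds}(1) completes the proof.
\end{proof}

The following proposition is an explicit form of Mottet's characterisation
\cite{Mot}. We include a direct proof.

\begin{proposition}\label{fo}
A template $(\BA,\BB)$ is first-order solvable if and only if
$\U_r(\BA)\to\BB$ for some $r$.
\end{proposition}

\begin{proof}
If $\U_r(\BA)\to\BB$, then $\Phi_{\BA,r}$ solves the template. Conversely, let
$\Phi$ solve it. By Gaifman's theorem \cite{Gai}, $\Phi$ is equivalent to a
Boolean combination of \emph{basic local sentences}. Each of these asserts the
existence of $s'$ elements, at pairwise distance more than $2\rho'$, whose balls
of radius $\rho'$ satisfy a given formula. Let $s$ and $\rho$ bound all the $s'$
and $\rho'$ that occur, and put $r=\rho+1$.

Suppose that $\U_r(\BA)\not\to\BB$. Lemma~\ref{girth} gives $\BX\to\U_r(\BA)$ of
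girth greater than $2\rho+1$ with $\BX\not\to\BB$. Every ball of radius $\rho$ in
$\BX$ induces a tree, and this tree maps to $\BA$ by Lemma~\ref{rounds}(2). Let
$\BY$ be the disjoint union of $s$ copies of each of these trees. Then
$\BY\to\BA$ and $\BX\sqcup\BY\not\to\BB$, so $\Phi$ distinguishes $\BY$ from
$\BX\sqcup\BY$. However, every centred ball of radius at most $\rho$ in
$\BX\sqcup\BY$ has isomorphic copies in $s$ different components of $\BY$. So
the two structures agree on each of our basic local sentences, a contradiction.
\end{proof}

\subsection{Short sentences}

\begin{theorem}\label{short}
If $\BA$-CSP is first-order definable, then it is defined by $\Phi_{\BA,r}$ with
$r=2|A|^2$. This sentence can be computed from $\BA$ in polynomial time.
\end{theorem}

\begin{proof}
We first extract a bound on critical obstructions from the arguments of
\cite[Sections 4 and 5]{LLT}. Let $\BA_0$ be the core of $\BA$ and let
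$n=|A_0|$. By \cite[Section 5]{LLT}, $\BA_0^2$ dismantles to its diagonal. This
means that its $k=n^2-n$ other elements can be removed one by one, each being
\emph{dominated} at the time of its removal by another remaining element: in any
remaining hyperedge, any occurrence of the former may be replaced by the latter.

Let $\rho_t$ be the retraction of $\BA_0^2$ obtained by performing the first $t$
of these replacements. Let $\pi_1,\pi_2$ be the projections, put $m=2k$, and
define $f_t=\pi_1\circ\rho_t$ and $f_{m-t}=\pi_2\circ\rho_t$ for $0\le t\le k$.
The two definitions of $f_k$ agree. The $f_t$ are homomorphisms, with $f_0=\pi_1$
and $f_m=\pi_2$. By domination, applying $f_{t-1}$ to some entries of a hyperedge
of $\BA_0^2$ and $f_t$ to the others gives a hyperedge of $\BA_0$ in the same
relation.

Let $\BT$ be a critical obstruction, and suppose that two of its elements $x,y$
are at distance at least $m+2$. Choose maps $\alpha,\beta:T\to A_0$ such that
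$\alpha$ preserves the hyperedges avoiding $y$ and $\beta$ preserves those
avoiding $x$. Put
\[
\kappa(z)=\min\big(m,\max(0,\operatorname{dist}(x,z)-1)\big),\qquad
h(z)=f_{\kappa(z)}(\alpha(z),\beta(z)).
\]
Then $h=\alpha$ on hyperedges containing $x$, and $h=\beta$ on hyperedges
containing $y$. Any other hyperedge is preserved by both $\alpha$ and $\beta$,
and $\kappa$ takes at most two consecutive values on it. So $h$ is a homomorphism
to $\BA_0$, which is impossible. Hence all distances in $\BT$ are at most
$m+1<r$.

Now let $\BX\not\to\BA$. By tree duality some tree obstruction maps to $\BX$. It
contains a critical obstruction $\BT$, which is connected and hence a tree. By
Lemma~\ref{rounds}(2) we have $\BT\not\to\U_r(\BA)$, so
$\BX\not\to\U_r(\BA)$. The theorem follows from Lemma~\ref{sentence}.
\end{proof}

No such bound is possible for sentences that simply list obstructions.

\begin{proposition}
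For every $n\geq 1$ there is an $n$-element structure with two ternary relations
which has finite duality, and all of whose complete sets of obstructions have at
least $2^{2^n-1}$ members.
\end{proposition}

\begin{proof}
Let $A=\{0,\dots,n-1\}$, and let both relations be
$\{(x,y,z):x>\min(y,z)\}$. A \emph{$0$-tree} is a single root. A
\emph{$(t+1)$-tree} consists of a root $x$, two disjoint $t$-trees with roots $y$
and $z$, and the hyperedge $(x,y,z)$ in one of the two relations. There are
$2^{2^n-1}$ different $n$-trees.

A homomorphism to $\BA$ sends the root of a $t$-tree to a value at least $t$, so
the $n$-trees are obstructions. If no $n$-tree maps to $\BX$, send each $x\in X$
to the largest $t$ such that some $t$-tree maps to $\BX$ with its root going to
$x$. This is a homomorphism to $\BA$. So the $n$-trees form a complete set.

A homomorphism between $n$-trees sends root to root, and following it downwards
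shows that the two trees are the same. Every obstruction receives a homomorphism
from an $n$-tree, so it maps to at most one $n$-tree. A complete set therefore
needs a different member for each $n$-tree.
\end{proof}

\section{The complexity of recognising first-order promise problems}

Templates with $|A|=1$ are trivially first-order solvable. For $|A|=2$ the number
of rounds is again polynomially bounded.

\begin{theorem}\label{two}
A template $(\BA,\BB)$ with $|A|=2$ is first-order solvable if and only if
$\U_{|B|^2}(\BA)\to\BB$. The property is therefore decidable, and it is in
{\bf NP} for each fixed bound on the arities. It is {\bf NP}-complete for some
fixed two-element $\BA$.
\end{theorem}

One more element changes the answer. Let $\BA_3$ have universe $\{0,1,2\}$, the
equality relation $E$, and the unary relations $M_i=\{0,1,2\}\setminus\{i\}$ for
$i=0,1,2$.

\begin{theorem}\label{three}
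It is undecidable whether a given template $(\BA_3,\BB)$ is first-order solvable.
The problem is complete for the recursively enumerable sets.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{two}]
Let $A=\{0,1\}$. The elements of $\U_r(\BA)$ are the constant chain $\omega$ and
the chains $[a,t]$, for $a\in A$ and $1\le t\le r$, which equal $A$ before index
$t$ and $\{a\}$ from index $t$ on. In view of Proposition~\ref{fo}, it suffices
to show that a homomorphism $h:\U_r(\BA)\to\BB$ with $r>|B|^2$ yields one for a
smaller $r$.

There are $1\le s<s'\le r$ with $h[a,s]=h[a,s']$ for both values of $a$. Put
$\delta=s'-s$ and define $h'$ on $\U_{r-\delta}(\BA)$ by
\[
h'(\omega)=h(\omega),\qquad
h'[a,t]=\begin{cases}h[a,t]&\text{if }t\le s,\\
h[a,t+\delta]&\text{if }t>s.\end{cases}
\]
Let $(Y^1,\dots,Y^q)\in R(\U_{r-\delta}(\BA))$. Put
$W=R(\BA)\cap\prod_iY^i_{s-1}$ and $Z^j=\pr_jW$. Then
$Y^j_s\subseteq Z^j\subseteq Y^j_{s-1}$ and $R(\BA)\cap\prod_iZ^i=W$. Let
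$\tilde Y^j$ be the chain obtained by inserting $\delta$ copies of $Z^j$ between
$Y^j_{s-1}$ and $Y^j_s$. The new chains satisfy \eqref{step}, so
$(\tilde Y^1,\dots,\tilde Y^q)\in R(\U_r(\BA))$.

The insertion fixes $\omega$ and each $[a,t]$ with $t<s$. It turns $[a,t]$ into
$[a,t+\delta]$ for $t>s$, and turns $[a,s]$ into either $[a,s]$ or $[a,s']$. In
all cases $h(\tilde Y^j)=h'(Y^j)$, so $h'$ is a homomorphism. This proves the
criterion. Membership in {\bf NP} follows because $\U_{|B|^2}(\BA)$ has
$2|B|^2+1$ elements.

For hardness, let $\BA$ have the equality relation $E$, the full binary relation
$F$, and the unary relations $K_0=\{0\}$ and $K_1=\{1\}$. Given an instance of
3-SAT with $m$ clauses, we build $\BB$ in layers $0,\dots,m+1$. Layer $0$ is
$K_0(\BB)=\{b_0\}$, layer $m+1$ is $K_1(\BB)=\{b_1\}$, and for $1\le i\le m$
layer $i$ has an element for each literal of clause $i$. Two elements are
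$E$-related if they are equal or lie in consecutive layers. They are $F$-related
unless they are complementary literals. The map $a\mapsto b_a$ shows that
$(\BA,\BB)$ is a template.

Suppose that the instance is satisfiable. Choosing a true literal in each clause
gives a path from $b_0$ to $b_1$ on which $F$ is full. Consider the sentence
saying that no element of $K_1$ is within distance $m$ of $K_0$ in the undirected
graph of $E$. It is true whenever $\BX\to\BA$. If it is true in $\BX$, then
sending $x$ to the element of our path in layer
$\min(m+1,\operatorname{dist}(x,K_0))$ is a homomorphism to $\BB$. So the
sentence solves the template.

Conversely, suppose that $\U_r(\BA)\to\BB$. In $\U_r(\BA)$ the relation $F$ is
full, and
\[
[0,1],[0,2],\dots,[0,r],\ \omega,\ [1,r],\dots,[1,2],[1,1]
\]
is an $E$-walk from $K_0$ to $K_1$. Its image meets every layer and contains no
complementary literals. Hence the instance is satisfiable.
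\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The problem is recursively enumerable by Proposition~\ref{fo}. We reduce from the
following problem: given a finite simplicial complex $K$ and a simple closed edge
path $\gamma$, is $\gamma$ null-homotopic in the realisation $|K|$? The halting
problem reduces to it. Indeed, the halting problem reduces to the word problem of
a finitely presented group (Novikov and Boone; see \cite[Chapter 12]{Rot}). Given
a word, glue one end of an annulus along it to the presentation complex,
triangulate, and let $\gamma$ be the other end.

Cut $\gamma$ at three vertices $b_0,b_1,b_2$ into paths $P_0,P_1,P_2$, where
$P_i$ joins the two vertices other than $b_i$. After a barycentric subdivision,
every clique of the 1-skeleton of $K$ spans a simplex, and each $P_i$ is an
induced subcomplex. Let $B$ be the vertex set of $K$. Let $E(\BB)$ consist of the
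pairs of equal or adjacent vertices, and let $M_i(\BB)$ be the vertex set of
$P_i$. The map $i\mapsto b_i$ is a homomorphism $\BA_3\to\BB$. We claim that
$(\BA_3,\BB)$ is first-order solvable if and only if $\gamma$ is null-homotopic.

Below, distances and components in an input $\BX$ refer to the undirected graph
of $E$. Note that $\BX\to\BA_3$ if and only if no component meets all three sets
$M_i(\BX)$.

Suppose that $\gamma$ is null-homotopic. The set
\[
\Delta=\{\xi\in[0,1]^3:\max(\xi_0,\xi_1,\xi_2)=1\}
\]
is a disc. Its boundary consists of the three arcs
$\Delta_i=\{\xi\in\Delta:\xi_i=0\}$, any two of which share one endpoint. Hence
there is a continuous map $f:\Delta\to|K|$ with $f(\Delta_i)\subseteq|P_i|$ for
each $i$. The open stars of the vertices cover $|K|$. By Lebesgue's covering
lemma there are an integer $r\ge1$ and a map $\beta:\Delta\to B$ such that
$f(\eta)$ lies in the open star of $\beta(\xi)$ whenever
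$\|\xi-\eta\|_\infty\le1/r$. In other words, $\beta(\xi)$ is then a vertex of the
smallest simplex containing $f(\eta)$. Consequently,
\[
\|\xi-\eta\|_\infty\le1/r\ \Longrightarrow\ (\beta(\xi),\beta(\eta))\in E(\BB),
\qquad
\xi\in\Delta_i\ \Longrightarrow\ \beta(\xi)\in M_i(\BB).
\]
For $x\in X$ let $d_i(x)$ be the distance, possibly infinite, from $x$ to
$M_i(\BX)$. There is a first-order sentence saying that every $x$ has
$d_i(x)\ge r$ for some $i$. It holds if $\BX\to\BA_3$. Whenever it holds, the
point $\delta(x)=(\min(1,d_i(x)/r))_{i=0,1,2}$ belongs to $\Delta$ for every $x$,
and the two implications above show that $\beta\circ\delta$ is a homomorphism
$\BX\to\BB$. So the sentence solves the template.

Now suppose that $\gamma$ is not null-homotopic. Let $G$ be an undirected graph
with vertex set $V$ and two distinct marked vertices $s,t$. Define $\BX$ on $V^2$
as follows. Two pairs are $E$-related if in each coordinate they are equal or
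adjacent, and
\[
M_0(\BX)=\{s\}\times V,\qquad M_1(\BX)=V\times\{s\},\qquad
M_2(\BX)=(\{t\}\times V)\cup(V\times\{t\}).
\]
The only component of $\BX$ that meets both $M_0$ and $M_1$ is the square of the
component of $s$ in $G$. If $t$ is not reachable from $s$, this square misses
$M_2$, so $\BX\to\BA_3$.

If instead $s=u_0,\dots,u_m=t$ is a path in $G$, we show that $\BX\not\to\BB$.
Suppose that $h:\BX\to\BB$ is a homomorphism. The map $(i,j)\mapsto h(u_i,u_j)$
sends the corners of each unit square of the grid $\{0,\dots,m\}^2$ to a clique,
and hence into a simplex. It therefore extends to a continuous map
$[0,m]^2\to|K|$ that is linear on the edges of the grid. Since the $P_i$ are
induced subcomplexes, the image of the boundary runs from $b_2$ to $b_1$ within
$P_0$, then to $b_0$ within $P_2$, and back to $b_2$ within $P_1$. This loop is
homotopic to $\gamma$ up to orientation, so $\gamma$ is null-homotopic, a
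contradiction.

The structure $\BX$ is defined from $(G,s,t)$ by quantifier-free formulas. A
sentence solving the template would thus give a first-order definition of
reachability in finite undirected graphs, and no such definition exists (see
\cite{Lib}). This proves the claim.
\end{proof}

Thus Theorem~\ref{short} has no analogue for promise problems.

\begin{corollary}
For first-order solvable templates $(\BA_3,\BB)$, the length of a shortest
solving sentence is not bounded by any computable function of $|B|$.
\end{corollary}

\begin{proof}
When a sentence fails to solve a template, some finite input witnesses the
failure. Given a computable bound, only finitely many sentences would need to be
refuted, up to renaming of variables. The templates that are not first-order
solvable would then be recursively enumerable too, contrary to
Theorem~\ref{three}.
\end{proof}

\section{Conclusion}

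Both questions raised at the end of \cite{LLT} now have answers. Recognising tree
duality is {\bf EXPTIME}-complete (Theorem~\ref{exp}), so it lies in {\bf NP} or
in {\bf PSPACE} only if that class equals {\bf EXPTIME}. A first-order definable
CSP always has a defining sentence of polynomial length (Theorem~\ref{short}).
For promise problems, the decidability theorem of \cite{LLT} persists when the
left-hand structure has two elements and fails when it has three
(Theorems~\ref{two} and~\ref{three}).

Our reductions leave two restricted cases of tree duality open. The digraphs
$\G(\BA)$ that we use contain cycles, so we do not settle the question of
\cite{Bod} for orientations of trees. Also, the set functions of
Lemma~\ref{twist} may send a set to an element outside it, so we do not settle
the conservative variant considered in \cite{CL}. For promise problems, it would
be of interest to know whether first-order solvability becomes decidable when
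$\BB$ is assumed to have bounded width.

\end{document}
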